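\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\B}[1]{{\mathbf #1}}
\newcommand{\F}[1]{{\mathfrak #1}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Periods of a two-cocycle]{The periods of the Ismagilov--Losik--Michor cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
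We prove that the two-cocycle of Ismagilov, Losik and Michor is
cohomologically nontrivial for every exact symplectic manifold of bounded
geometry, in particular for every Liouville manifold. Some hypothesis is
necessary: in every dimension there is a simply connected exact symplectic
manifold for which the cocycle is a coboundary, and for surfaces this happens
precisely when the area is finite. We also answer questions of Gal and
K\k edra about bounded Hamiltonians and about the powers of the class.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,d\la)$ is a connected exact symplectic manifold of dimension
$2n>0$, without boundary and with $H^1(M;\B R)=0$. Ismagilov, Losik and Michor
\cite{ILM} defined the two-cocycle
$$
\F G(g,h)=\int_x^{h(x)}g^*\la-\la
$$
on the discrete group $\Symp(M,d\la)$, where $x\in M$ is a base point. They
showed that its class is nonzero for $\B R^{2n}$, for products with $\B R^2$
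and for Hermitian symmetric spaces. Gal and K\k edra \cite[Theorem 1.1]{GK}
proved the same for the universal cover of a closed symplectic manifold, by
restricting the class to the deck group. Our first theorem requires no group
of symmetries.

Let $B(r)\subset\B R^{2n}$ be the closed ball of radius $r$. We say that $M$
has {\bf bounded geometry} if there are a Riemannian metric on $M$ and
constants $r>0$, $C\geq1$ such that for every $y\in M$ there is a symplectic
embedding $\phi_y\colon B(r)\to M$ with $\phi_y(0)=y$ and
$$
C^{-1}|\xi|\leq|d\phi_y(\xi)|\leq C|\xi|
$$
for all tangent vectors $\xi$. Let $\Ham_b(M)$ be the group of time-one maps
of complete Hamiltonian isotopies generated by bounded smooth functions on
$[0,1]\times M$. It is a normal subgroup of $\Symp(M,d\la)$.

\begin{theorem}\label{T:main}
If $(M,d\la)$ has bounded geometry then $[\F G]\neq0$. Moreover, $[\F G]$
takes every real value on $H_2(\Ham_b(M);\B Z)$.
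\end{theorem}

The second statement gives a negative answer to the first part of
\cite[Question 3.13]{GK}, which asks whether the class vanishes on the group
generated by bounded Hamiltonians.

One calls $(M,\la)$ a {\bf Liouville manifold} if the vector field $Z$ defined
by $i_Zd\la=\la$ is complete and $M$ is exhausted by compact domains along
whose boundaries $Z$ points outwards. We do not assume finite type. Cotangent
bundles of closed manifolds and Weinstein manifolds are examples.

\begin{corollary}\label{C:liouville}
The conclusions of Theorem \ref{T:main} hold if $M$ is a Liouville manifold or
a cover, regular or not, of a closed symplectic manifold.
\end{corollary}

\subsection{Vanishing properties}
One might expect that $[\F G]$ never vanishes. Its infinitesimal analogue is
indeed always nonzero, because the Poisson algebra of a connected noncompact
symplectic manifold is perfect \cite{ALD}, and the vanishing theorems of
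\cite{GK} concern special subgroups. The expectation fails in every dimension,
so the hypothesis of Theorem \ref{T:main} cannot be removed.

\begin{theorem}\label{T:vanish}
For every $n\geq1$ there is a simply connected exact symplectic $2n$-manifold
such that $[\F G]=0$ on the whole group $\Symp(M,d\la)$.
\end{theorem}

For surfaces we obtain a complete answer.

\begin{theorem}\label{T:surface}
If $\dim M=2$ then $[\F G]=0$ if and only if $M$ has finite area.
\end{theorem}

On the group of the {\em closed} disc, studied by Maruyama \cite{Mar}, the
class vanishes for an elementary reason: a primitive of $g^*\la-\la$ can be
normalised to have mean zero. On the open disc such a primitive need not be
integrable, and our proof uses Floer theory.

For a Lagrangian submanifold $L$, let $\Pi(L)\subset\B R$ be the group of
integrals of $\la$ over loops in $L$.

\begin{theorem}\label{T:tori}
Let $(N,d\la)$ be a connected exact symplectic manifold of dimension at least
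six, with $H^1(N;\B R)=0$ and finitely many ends. Let $L,L'\subset N$ be
disjoint Lagrangian tori such that $\Pi(L)$ and $\Pi(L')$ are nonzero and
$\Pi(L)\cap\Pi(L')=0$. Then $[\F G]=0$ for $M=N\setminus(L\cup L')$.
\end{theorem}

\begin{example}\label{E:clifford}
Let $T_a=\{\pi|z_1|^2=\dots=\pi|z_n|^2=a\}\subset\B C^n$, so that
$\Pi(T_a)=a\B Z$. For $n\geq3$ the open set
$\B C^n\setminus(T_1\cup T_{\sqrt2})$ is simply connected and its class
$[\F G]$ is zero. \hfill$\diamondsuit$
\end{example}

\subsection{Higher powers}
For the universal cover of a closed manifold Gal and K\k edra proved that
$[\F G]^n\neq0$, and they asked whether the higher powers are nonzero
\cite[Theorem 3.3 and Question 3.4]{GK}. Both answers occur.

\begin{theorem}\label{T:powers}\hfill
\begin{enumerate}
\item If $M$ has the real cohomology of a point then $[\F G]^{n+1}=0$.
\item For every $n\geq2$ there is a closed symplectic $2n$-manifold whose
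universal cover is exact and satisfies $[\F G]^k\neq0$ for all $k$.
\item If $M=T^*\B{CP}^2$ then $[\F G]^4=0$.
\end{enumerate}
\end{theorem}

By the last item, $[\F G]$ cannot be replaced with $[\F G]^n$ in Theorem
\ref{T:main}.

\section{Definition of the periods}\label{S:periods}

The facts about group cohomology used below can be found in \cite{Br}. Let $G$
be a group of diffeomorphisms of a connected manifold $Y$. A one-form $\eta$ is
{\bf admissible} if $g^*\eta-\eta$ is exact for all $g\in G$. A {\bf lift} of
$g$ is then a pair $\hat g=(g,K)$ with $dK=g^*\eta-\eta$. With the product
$$
(g,K)(h,K')=(gh,\,K\circ h+K')
$$
the lifts form a central extension $\widehat G$ of $G$ by the elements
$z_t=(\mathrm{id},t)$, $t\in\B R$. It acts on $Y\times\B R$ by
$(y,\tau)\mapsto(gy,\tau+K(y))$ and preserves the form $d\tau-\eta$.

A {\bf relation} is a word $w=[a_1,b_1]\cdots[a_m,b_m]$ which is equal to the
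identity in $G$. We also write $w=s_1\cdots s_{4m}$, where the {\bf letters}
$s_j$ are the elements $a_i^{\pm1},b_i^{\pm1}$. A {\bf subword} is a product
of consecutive letters. The product $\prod[\hat a_i,\hat b_i]$ does not depend
on the lifts and is equal to some $z_t$. We call $P_w(\eta):=t$ the
{\bf period} of $\eta$ on $w$.

\begin{lemma}\label{L:loop}
There is a loop $\gamma_w$ in $Y$ such that $P_w(\eta)=\int_{\gamma_w}\eta$
for every admissible $\eta$. In particular, $P_w$ is linear.
\end{lemma}

\begin{proof}
Fix $x\in Y$. For $s=a_i,b_i$ choose a path $\ell_s$ from $x$ to $sx$, and let
$\ell_{s^{-1}}$ be the reverse of $s^{-1}\ell_s$. Let $\gamma_w$ be the
concatenation of the paths $s_1\cdots s_{j-1}\ell_{s_j}$. Lift paths to
$Y\times\B R$ tangentially to $\ker(d\tau-\eta)$, and choose $\hat s$ so that
the lift of $\ell_s$ starting at $(x,0)$ ends at $\hat s(x,0)$. The same then
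holds for $\ell_{s^{-1}}$ and $\hat s^{-1}$. Hence the lift of $\gamma_w$
starting at $(x,0)$ ends at $\hat s_1\cdots\hat s_{4m}(x,0)=(x,P_w(\eta))$.
\end{proof}

\begin{lemma}\label{L:periods}
Let $G\subset\Symp(M,d\la)$ be a subgroup. The values of $[\F G]$ on
$H_2(G;\B Z)$ are the periods $P_w(\la)$ of the relations in $G$. If $G$ has
finite index and all these periods vanish then $[\F G]=0$ on $\Symp(M,d\la)$.
\end{lemma}

\begin{proof}
The lifts normalised by $K(x)=0$ satisfy
$\hat g\hat h=z_{\F G(g,h)}\widehat{gh}$, so $[\F G]$ is the class of the
extension $\widehat G$. Every element of $H_2(G;\B Z)$ is represented by a
closed oriented surface, that is, by a relation, and the class of a central
extension is evaluated on it by multiplying the commutators of lifts. Finally,
$H^2(G;\B R)=\operatorname{Hom}(H_2(G;\B Z),\B R)$, and restriction to a
subgroup of finite index is injective in real cohomology.
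\end{proof}

\begin{remark}\label{R:germs}
The definition of $P_w$ and Lemma \ref{L:loop} apply equally to groups of germs
of diffeomorphisms at an end of $Y$; the point $x$ and the paths are then
chosen far out in the end. If $G$ fixes an end, its periods agree with those
of its germs at that end.
\end{remark}

\section{Proofs of the nonvanishing results}\label{S:nonvanishing}

\subsection{Proof of Theorem \ref{T:main}.}
Put $G=\Ham_b(M)$ and $\eta=\la$. By Lemma \ref{L:periods} we have to show
that every $z_t$ is a product of commutators in $\widehat G$. We fragment
$z_t$ and push the fragments to infinity. Fragmentation is a classical device
(see Banyaga \cite{Ba}). The second step is an infinite repetition argument in
the spirit of Mather \cite{Mat} and of Block and Weinberger \cite{BW}.

A bounded Hamiltonian $H$ with vector field $X_s$, where $i_{X_s}d\la=dH_s$,
and complete flow $\psi^s$ determines the lift
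$$
\Big(\psi^1,\ \int_0^1(\la(X_s)+H_s)\circ\psi^s\,ds\Big)\in\widehat G .
$$
This is the time-one map of the contact Hamiltonian $H$ on
$(M\times\B R,d\tau-\la)$, so the usual formulae for products, inverses and
conjugates of Hamiltonian flows hold for these lifts. Let $[H]$ be the image
of the lift in the abelianisation of $\widehat G$. Then $[H\circ g]=[H]$ for
$g\in G$, and $[H+H']=[H]+[H']$ if $H$ and $H'$ are supported in disjoint
subsets of $M$. The constant Hamiltonian $t$ determines $z_t$, so our goal is
to prove that $[t]=0$.

After multiplying $\la$ and the metric by a constant we may assume that $r=1$.
For $\rho\leq1$ the set $\phi_y(B(\rho))$ contains the metric ball of radius
$\rho/C$ about $y$ and is contained in that of radius $C\rho$. In particular
the metric is complete. Being exact, $M$ is not compact.

Put $R=1/(100C)$, fix $a\in\B R^{2n}$ with $|a|=R/(100C)$, and put
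$$
d=|a|/C^2,\qquad \delta=d/(100C^2).
$$
Let $V\subset M$ be any maximal $R$-separated set. Joining points at distance
at most $3R$ turns $V$ into an infinite, connected, locally finite graph. To
each $\alpha=(v,j)\in V\times\{0,1\}$ we assign the embedding
$$
e_\alpha\colon B(\delta)\to M,\qquad e_\alpha(z)=\phi_v(z+ja),
$$
which we call the {\bf room} of type $j$ over $v$. The centres of the rooms
are $|a|/C$-separated, and their images are disjoint.

\begin{lemma}\label{L:swap}
Let $\alpha\neq\alpha'$ be rooms over equal or adjacent vertices $v,v'$. There
is a symplectic diffeomorphism $g$ supported in $\phi_v(B(1))$ such that
$ge_\alpha=e_{\alpha'}$, $ge_{\alpha'}=e_\alpha$, and $ge_\beta=e_\beta$ for
all other rooms $\beta$.
\end{lemma}

\begin{proof}
We work in the chart $\phi_v$. Every room meeting $B(1/2)$ lies in the chart
and is $C^2$-Lipschitz there, and the centres of these rooms are
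$d$-separated. The centres $c,c'$ of $\alpha,\alpha'$ lie in $B(1/25)$.

Choose $c''$ at distance $d/2$ from $c$. Move the first centre from $c$ to
$c''$, then the second from $c'$ to $c$, and then the first from $c''$ to
$c'$. Each time follow a segment, with detours along the spheres of radius
$d/10$ about the stationary centres. This exchanges $c$ and $c'$ within
$B(1/4)$, and all centres remain $d/10$-separated.

Any $C^2$-Lipschitz symplectic embedding $e\colon B(2\delta)\to\B R^{2n}$ with
$e(0)=0$ is isotopic to the inclusion through embeddings of the same kind.
Indeed, $e(sz)/s$ joins it to its linear part, with polar decomposition $UP$;
continue with $UP^s$ and with a path in $\operatorname{U}(n)$. Apply this to
$e_\alpha-c$ and $e_{\alpha'}-c'$, whose formulae make sense on $B(2\delta)$,
and add the motion of the centres. We obtain an isotopy of symplectic
embeddings of two balls which exchanges $e_\alpha$ and $e_{\alpha'}$. The balls
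stay within $d/50$ of their centres, so they avoid each other and the
remaining rooms. An isotopy of symplectic embeddings of balls is generated by
a Hamiltonian on their images. Cutting it off outside the images of
$B(\delta)$ gives $g$.
\end{proof}

A {\bf family} $u=(u_\alpha)$ is a uniformly bounded collection of smooth
functions on $[0,1]\times B(\delta)$, indexed by the rooms and vanishing near
$\partial B(\delta)$. We say that $u$ {\bf occupies} the room $\alpha$ if
$u_\alpha\neq0$. The Hamiltonian $H_u=\sum_\alpha u_\alpha\circ e_\alpha^{-1}$
is bounded and has a complete flow. We write $[u]=[H_u]$.

\begin{lemma}\label{L:move}
Let $W_1,W_2,\ldots$ be finite subgraphs of $V$ at mutual distances greater
than $2C$ in $M$. Let $u,u'$ be families occupying disjoint sets of rooms over
$\bigcup W_i$. Suppose that $u'$ is obtained from $u$ by permuting the rooms
over each component of each $W_i$. Then $[u]=[u']$.
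\end{lemma}

\begin{proof}
Over a component $W$ of $W_i$, the family $u$ occupies at most half of the
rooms. Thus some permutation of the rooms over $W$ takes those occupied by $u$
to rooms $(v_1,0),\dots,(v_k,0)$, and the corresponding rooms of $u'$ to
$(v_1,1),\dots,(v_k,1)$. Since $W$ is connected, this permutation is a product
of transpositions from Lemma \ref{L:swap}. The resulting diffeomorphisms for
different $i$ have disjoint, locally finite supports. Hence one element
$g\in\Symp(M,d\la)$ realises all these permutations.

Fix a function $\chi$ supported in $B(3|a|)$ whose time-one map translates
$B(\delta)$ by $a$. The functions $\chi\circ\phi_v^{-1}$, $v\in V$, have
disjoint supports, and their sum generates an element $S\in G$ with
$Se_{v,0}=e_{v,1}$ for all $v$. Now $g^{-1}Sg\in G$ and
$H_u=H_{u'}\circ g^{-1}Sg$.
\end{proof}

\begin{lemma}\label{L:swindle}
If $u$ occupies only rooms of type $0$ then $[u]=0$.
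\end{lemma}

\begin{proof}
We construct finite sets $\emptyset=V_0\subsetneq V_1\subset V_2\subset\dots$
of vertices and a map $f$ from rooms to rooms of type $1$ with the following
properties, where $A_m=V_{m+1}\setminus V_m$:
\begin{enumerate}
\item all components of the graph $V\setminus V_m$ are infinite;
\item $V_{m+1}$ contains all vertices within distance $3C$ of $V_m$;
\item $f$ maps the rooms over $A_m$ injectively to rooms over $A_{m+1}$, and
$\alpha$ and $f(\alpha)$ lie over the same component of $A_m\cup A_{m+1}$.
\end{enumerate}
Any finite set can be enlarged to a finite set satisfying (1), by adding the
finite components of its complement. This provides $V_1$. Suppose that $V_m$
and $V_{m+1}$ are given. By (1), we can assign to the rooms over $A_m$
distinct vertices outside $V_{m+1}$, each joined to the vertex of its room by
a path in $V\setminus V_m$. This defines $f$ over $A_m$. Choose $V_{m+2}$ to
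contain these paths and to satisfy (1) and (2).

By (2) the sets $V_m$ exhaust $V$, so $f$ is defined on all rooms, and it is
injective. Its image contains no room of type $0$. Therefore the families
$f^k_*u$, $k\geq0$, occupy disjoint sets of rooms. Their sum $h$ is a family,
and
$$
[h]=[u]+[f_*h].
$$
For $j=0,1,2$ let $h^j$ be the part of $h$ over the sets $A_m$ with
$m\equiv j\pmod 3$. Lemma \ref{L:move}, applied to the subgraphs
$A_m\cup A_{m+1}$ with $m\equiv j$, gives $[h^j]=[f_*h^j]$. Summing over $j$
we get $[h]=[f_*h]$, and so $[u]=0$.
\end{proof}

It remains to fragment $z_t$. Let $Y\subset M$ be a maximal
$\delta/(10C)$-separated set. Counting in the charts shows that the number of
points of $Y$ in a ball of radius $R$ is uniformly bounded. Hence $Y$ is a
disjoint union of finitely many $R$-separated sets $Y_1,\dots,Y_l$. Fix a
nonnegative function $b$ supported in $B(\delta/5)$ and equal to $1$ on
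$B(\delta/10)$. Put $b_y=b\circ\phi_y^{-1}$ and
$$
F_j=\sum_{y\in Y_1\cup\dots\cup Y_j}b_y\Big/\sum_{y\in Y}b_y .
$$
The denominator is at least $1$ and has at most $l$ nonzero terms at each
point. Thus the functions $0=F_0,F_1,\dots,F_l=1$ have bounded, hence
complete, Hamiltonian vector fields.

Let $\psi_j^s$ be the flow of $tF_j$. The isotopy
$(\psi_{j-1}^s)^{-1}\psi_j^s$ is generated by
$$
H^j_s=t\,(F_j-F_{j-1})\circ\psi_{j-1}^s ,
$$
so that $[t]=[H^1]+\dots+[H^l]$. If $|t|$ is small then $H^j$ is supported in
$\bigcup_{y\in Y_j}\phi_y(B(\delta/2))$. Extend $Y_j$ to a maximal
$R$-separated set $V$. Then $H^j=H_u$ for a family occupying only rooms of
type $0$, and $[H^j]=0$ by Lemma \ref{L:swindle}. Thus $[t]=0$ for all small
$t$, and by additivity for all $t$. \qed

\subsection{Proof of Corollary \ref{C:liouville}.}
Consider a compact subset of a symplectic manifold with a compatible metric.
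By the Darboux theorem there is $r>0$ such that its points are centres of
charts of radius $r$ with $C=2$. Since charts lift to covers, this settles the
case of a cover of a closed manifold. Observe also that multiplying the form
and the metric by $c$ replaces $r$ with $r\sqrt c$.

Let $M$ be a Liouville manifold with exhaustion
$W_k\subset\operatorname{int}W_{k+1}$. Choose disjoint collars
$[1,\tau_k]\times\partial W_k\subset\operatorname{int}W_{k+1}$ on which
$\la=\rho\alpha_k$, where $\alpha_k=\la|_{\partial W_k}$ and $\rho$ is the
first coordinate. Choose a compatible metric which is conical, that is,
homogeneous of degree one in $\rho$, near each collar. The collars cut $M$
into compact pieces $Q_1=W_1,Q_2,\dots$.

Given $1\leq c_1\leq c_2\leq\dots$, let $f$ be a smooth function which is equal
to $c_k$ on $Q_k$ and is a nondecreasing function of $\rho$ on each collar. For
the form $f\la$ and the coordinate $f\rho$, the $k$-th collar becomes the part
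$[c_k,c_{k+1}\tau_k]\times\partial W_k$ of the symplectisation. Give it the
conical metric, and multiply the metric on $Q_k$ by $c_k$. These metrics fit
together. Each point of $Q_k$ or of the $k$-th collar now lies in a copy of
$Q_k$ or of $\partial W_k$ with a fixed neighbourhood, rescaled by a factor at
least $c_k$. If the $c_k$ grow fast enough then $(M,d(f\la))$ has bounded
geometry with $r=1$ and $C=2$.

The Liouville field of $(1-s+sf)\la$, $s\in[0,1]$, is $Z$ multiplied by a
function with values in $(0,1]$. So these forms constitute a homotopy of
Liouville manifolds with a fixed exhaustion. The ends of such a homotopy are
symplectomorphic \cite[Proposition 11.8]{CE}. Thus $(M,d\la)$ has bounded
geometry. \qed

\section{Vanishing properties of $\F G$}\label{S:vanishing}

Let $T=\B R^n/\B Z^n$, and let $\la_0=p\,dq$ be the canonical form on
$T^*T=T\times\B R^n$. For $v\in\B R^n$ put $L_v=T\times\{v\}$ and
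$\la_v=\la_0-v\,dq$. Define the connected open sets
$$
U_r=T\times\{0<|p|<r\}\ \text{ if }n\geq2,\qquad
U_r=T\times(-r,0)\ \text{ if }n=1 .
$$
They are the neighbourhoods of an end of $U_\infty$. In this section a
{\bf germ} is a germ of a symplectic diffeomorphism at this end. It need not
extend to the zero section, even continuously. All our vanishing theorems rest
on the following substitute for \cite[Theorem 1.3]{GK}.

\begin{proposition}\label{P:end}
Let $G$ be a group of germs. Suppose that $\la_0$ is admissible, and that
$v\,dq$ is admissible for some $v\neq0$. Then $P_w(\la_0)=0$ for every
relation $w$ in $G$.
\end{proposition}

The proof uses two known ideas. A bound on the spectral norm yields a
quasimorphism \cite{MVZ,Sh}, and quasimorphisms whose defects tend to zero
yield a homomorphism \cite{CG2}. We have to make them work for maps which are
not defined on the zero section.

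\subsection{Spectral invariants}
A {\bf brane} for $\la_v$ is a pair $\La=(L,f)$, where $L\subset T^*T$ is a
closed connected Lagrangian submanifold and $df=\la_v|_L$. Translation by $-v$
reduces the facts recalled below to the usual case $v=0$.

The inclusion of a brane in $T^*T$ is a homotopy equivalence, and any two
branes are isomorphic in the Fukaya category over $\B Z/2$ \cite{FSS,Ab,Kr}.
The Floer complex of transverse branes $(L,f)$ and $(L',f')$ is generated by
$L\cap L'$ and filtered by the values of $f'-f$. Let $c(\La,\La')$ be the
least level at which every Floer class is represented. This number does not
depend on the almost complex structure, and it extends to all pairs by
continuity under Hamiltonian perturbations. We have
\begin{align}
&c\big((L,f),(L,f+t)\big)=t,\label{Eq:shift}\\
&c(\La,\La'')\leq c(\La,\La')+c(\La',\La'').\label{Eq:triangle}
\end{align}
The inequality holds because the Floer product respects the filtration and,
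the branes being isomorphic, is surjective. The sum $c(\La,\La')+c(\La',\La)$
is the spectral norm of the pair. Shelukhin's proof of Viterbo's conjecture
\cite{Sh} bounds it by a constant $\kappa=\kappa(n)$ for all pairs of closed
exact Lagrangians in the unit codisc bundle of $T$. After rescaling,
\begin{equation}\label{Eq:viterbo}
c(\La,\La')+c(\La',\La)\leq\kappa\delta
\quad\text{if }L\cup L'\subset\{|p-v|\leq\delta\}.
\end{equation}

A lift $\hat g=(g,K)$ with respect to $\la_v$ acts on branes in the domain of
$g$ by $\hat g(L,f)=(gL,(f+K)\circ g^{-1})$.

\begin{lemma}\label{L:invariance}
Suppose that $L_v\subset U_r$. Let $g\colon U_r\to T^*T$ be an embedding with
$g^*\la_v-\la_v=dK$. Then $c(\hat g\La,\hat g\La')=c(\La,\La')$ for all
$\la_v$-branes $\La,\La'$ contained in $U_r$.
\end{lemma}

\begin{proof}
We may assume that $L$ and $L'$ are transverse. The map $g$ identifies the
generators of the two Floer complexes and preserves their actions. The area of
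a Floer strip is a difference of actions, so it is bounded by a constant $E$
independent of the almost complex structure. Note also that $gL_v$ is
$\la_v$-exact. Hence $g\colon L_p\to T^*T$ is injective on $\pi_1$ for $p=v$,
and therefore for all $L_p\subset U_r$.

Choose $0<r_1<r_2<r$ and $\tau>0$ such that the two walls
$U_\infty\cap\{r_i-\tau\leq|p|\leq r_i+\tau\}$ are compact subsets of $U_r$
and $L\cup L'$ lies strictly between them. Put
$Q=U_r\cap\{r_1\leq|p|\leq r_2\}$. Choose $R$ with $\pi R\tau^2>E$. Let $J_R$
be the complex structure with $J_R\partial_{p_j}=R\,\partial_{q_j}$; its metric
is the flat metric $R\,dp^2+R^{-1}dq^2$. Take compatible time-dependent almost
complex structures $J$ and $J'$ on $T^*T$, convex at infinity, such that
$J=J_R$ on the walls and $J'=g_*J$ on the images of $Q$ and of the walls.

We claim that every $J'$-holomorphic Floer strip $u$ for $(gL,gL')$ lies in
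the interior of $gQ$. Otherwise it passes through a point $g(q_0,p_0)$ with
$|p_0|=r_1$ or $r_2$. Let $O$ be the open ball of radius $\tau$ about $p_0$,
and let $\Sigma$ be a component of $u^{-1}(g(T\times O))$ containing a
preimage of this point. It is relatively compact in the open strip, and
$g^{-1}u\colon\Sigma\to T\times O$ is proper and $J_R$-holomorphic. This map is
trivial on $\pi_1$, because the strip is simply connected and
$g\colon T\times O\to T^*T$ is injective on $\pi_1$. So it lifts to a proper
holomorphic map into $\B R^n\times O$. The lift passes through the centre of a
Euclidean ball of radius $\tau\sqrt R$ contained in $\B R^n\times O$. By
Lelong's inequality its area is at least $\pi R\tau^2>E$, a contradiction.

The same argument, with the identity in place of $g$, confines the
$J$-holomorphic strips for $(L,L')$ to the interior of $Q$. A generic choice of
$J$ between the walls makes them regular. Then $g$ identifies the moduli
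spaces, and the two filtered complexes are isomorphic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:end}]
Represent the letters of $w=s_1\cdots s_{4m}$ by embeddings of a common $U_r$,
on which they change $\la_0$ and $v\,dq$ by exact forms. Fix $0<\delta<r$.
Choose $r'<\delta$ so that every subword is defined on $U_{r'}$ and maps it into
$U_\delta$, and so that $w$ and all $s_j^{-1}s_j$ are the identity there.

Take $\eps\neq0$ with $L_{\eps v}\subset U_{r'}$, and consider lifts and
branes for the admissible form $\la_{\eps v}$. Put $\La=(L_{\eps v},0)$ and
$\La_j=\hat s_1\cdots\hat s_j\La$. By \eqref{Eq:shift}, \eqref{Eq:triangle} and
Lemma \ref{L:invariance}, applied one letter at a time,
$$
P_w(\la_{\eps v})=c(\La,\La_{4m})\leq\sum_{j=1}^{4m}c(\La_{j-1},\La_j)
=\sum_{j=1}^{4m}c(\La,\hat s_j\La).
$$
The letters form $2m$ pairs $s,s^{-1}$. By Lemma \ref{L:invariance} and
\eqref{Eq:viterbo}, each pair contributes
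$$
c(\La,\hat s\La)+c(\La,\hat s^{-1}\La)
=c(\La,\hat s\La)+c(\hat s\La,\La)\leq2\kappa\delta .
$$
Therefore $P_w(\la_0)-\eps P_w(v\,dq)\leq4m\kappa\delta$. Letting first $\eps$
and then $\delta$ tend to zero, we get $P_w(\la_0)\leq0$. The relation
$w^{-1}$ gives the opposite inequality.
\end{proof}

\subsection{Proof of Theorem \ref{T:tori}.}
The tori have codimension at least three, so $M$ is connected and
$H^1(M;\B R)=0$. The subgroup $G\subset\Symp(M,d\la)$ fixing all ends has
finite index. By Lemma \ref{L:periods} and symmetry, it suffices to prove that
$P_w(\la)\in\Pi(L)$ for every relation $w$ in $G$.

A Weinstein neighbourhood of $L$ identifies a neighbourhood of the
corresponding end with $U_r$. There $\la$ differs by an exact form from
$\la_0+v\,dq$. The coordinates of $v$ generate $\Pi(L)$, so $v\neq0$.

We check that $\la_0$ is admissible for the germs of $G$, by an argument going
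back to Sikorav \cite{Si}. Since $n\geq3$, we have
$H^1(U_r;\B R)=H^1(T;\B R)=\B R^n$. An element $g\in G$ acts on this space by
an invertible matrix $A$. Let $b\in\B R^n$ be the class of the closed form
$g^*\la_0-\la_0$. The restriction of $g^*\la_{p'}$ to $L_p$ has class
$p+b-Ap'$. Thus $gL_p$ is $\la_{p'}$-exact for $p'=A^{-1}(p+b)$, and by
Gromov's theorem \cite{Gr} it intersects $L_{p'}$. As $p\to0$, the torus $gL_p$
approaches the zero section. So $p'\to0$, which means that $b=0$.

Since $\la$ and $\la_0$ are admissible, so is $v\,dq$. Proposition \ref{P:end},
Lemma \ref{L:loop} and Remark \ref{R:germs} now give
$$
P_w(\la)=P_w(\la_0)+P_w(v\,dq)=\int_{\gamma_w}v\,dq\in\Pi(L).
$$
\qed

\subsection{Proof of Theorem \ref{T:surface}.}
The surface $M$ is a plane, and it is determined up to symplectomorphism by
its area \cite{GSh}. If the area is infinite then $[\F G]\neq0$ by \cite{ILM}.
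Otherwise we rescale and assume that $M$ is the disc $D=\{\pi|z|^2<1\}$. Put
$p=\pi|z|^2-1$ and $q=\arg(z)/2\pi$. Then $D\setminus\{0\}=U_1$, the symplectic
form is $\omega=dp\wedge dq$, and we may take $\la=\la_0+dq$.

Let $w=\prod_{i=1}^m[a_i,b_i]$ be a relation in $\Symp(D,\omega)$ and let
$t=P_w(\la)$. We have to prove that $t=0$. The form $dq$ is admissible for the
germs at the end, because symplectic diffeomorphisms preserve the orientation.
So $\la_0$ is admissible too, and Proposition \ref{P:end} gives
\begin{equation}\label{Eq:winding}
P_w(dq)=t.
\end{equation}

Fix an integer $k\geq1$. Choose $r<1$ such that every letter maps $U_r$ into
$U_1$. Choose $0<\eps<\min\{r/2,1/(k+1)\}$ such that every subword maps
$U_{2\eps}$ into $U_r$. Let $D'=\{p\leq-\eps/2\}$.

By isotopy extension and Moser's theorem, a symplectic embedding of a closed
disc into $D$ extends to a compactly supported symplectic diffeomorphism. We
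can therefore replace $a_i,b_i$ by compactly supported $a_i',b_i'$, so that the
new letters agree with the old ones on a round disc containing $D'$ and its
images under all subwords. Then the new subwords agree with the old ones on
$D'$. Being bijections, they also have the same images of $U_{2\eps}$ and of
$U_r$. In particular $F=\prod[a_i',b_i']$ is the identity on $D'$.

Lift the new letters with respect to $\la$ on $D$, and with respect to $dq$ on
$U_r$. Multiplying the commutators we obtain functions $K$ on $D$ and $\theta$
on $U_{2\eps}$, independent of the lifts, such that
$$
dK=F^*\la-\la,\qquad d\theta=F^*dq-dq .
$$
Using lifts which vanish near $\partial D$, we see that $K$ and $\theta$ vanish
near $\partial D$. We also see that $\int_DK\omega=0$, because the integral of
the second component is a homomorphism on such lifts. Using lifts which agree
with those of the old letters, we see that $K=t$ on $D'$ and, by
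\eqref{Eq:winding}, that $\theta=t$ on $D'\cap U_{2\eps}$.

The function $\varphi=K-\theta$ vanishes near both boundary circles of the
annulus $A=T\times[-\eps,0]$, and $d\varphi=F^*\la_0-\la_0$. Since
$dq\wedge\la_0=0$, we have
$$
d\theta\wedge\la_0=F^*dq\wedge(F^*\la_0-d\varphi)=d(\varphi\,F^*dq).
$$
Hence $\theta\omega=d(\theta\la_0-\varphi\,F^*dq)$, and
$\int_A\theta\omega=\eps t$ by the Stokes theorem. As
$\int_AK\omega=-(1-\eps)t$, we conclude that
$$
\int_A\varphi\,\omega=-t .
$$

Add a point to $D$ to obtain a sphere $S^2$ of area one. The annulus closes up
to a disc $\Delta$ of area $\eps$, on which $\la_0$ is a smooth primitive of
$\omega$. The map $F$ is supported in the interior of $\Delta$. By the standard
formula, its Calabi invariant in $\Delta$, that is, the integral of a
generating Hamiltonian supported in $\Delta$, equals
$\frac12\int_\Delta\varphi\,\omega=-t/2$.

Cristofaro-Gardiner, Humili\`ere, Mak, Seyfaddini and Smith constructed a
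homogeneous quasimorphism $\mu_k\colon\Ham(S^2)\to\B R$ of defect at most
$2/k$; see \cite[Theorems 7.6 and 7.7]{CG1} and \cite[Theorem 2.7]{CG2}. By
its Lagrangian control property, it equals minus the Calabi invariant on maps
supported in a disc of area less than $1/(k+1)$. Thus $\mu_k(F)=t/2$. On the
other hand, $F$ is a product of $m$ commutators in $\Ham(S^2)$, so
$|\mu_k(F)|\leq4m/k$. We have shown that $|t|\leq8m/k$ for every $k$. Hence
$t=0$. \qed

\subsection{Proof of Theorem \ref{T:vanish}.}
Theorem \ref{T:surface} and Example \ref{E:clifford} cover all cases except
$n=2$. Let $\B K=T/\sigma$ be the Klein bottle, where
$\sigma(q_1,q_2)=(q_1+\frac12,-q_2)$. In the boundary of its unit codisc bundle
choose a Legendrian link whose components normally generate the fundamental
group of that boundary. Attach Weinstein two-handles along the link, let $N$
be the completion, and put $M=N\setminus\B K$. Up to homotopy, $M$ is the
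cosphere bundle with discs attached along the link, so it is simply connected.
It has two ends.

The end at $\B K$ has neighbourhoods $U_r/\sigma$, on which $\la=\la_0$. The
space $H^1(U_r;\B R)$ has the basis $dq_1$, $dq_2$, $d\arg p$. The involution
$\sigma$ fixes the first class and reverses the other two. Therefore
$H^1(U_r/\sigma;\B Z)$ is infinite cyclic and generated by $2\,dq_1$. The
reduction of this class modulo two classifies the double cover $U_r$.

Let $G\subset\Symp(M,d\la)$ be the finite index subgroup fixing the end and
this class. The germs of its elements lift to $U_r$, and both $\la_0$ and
$dq_1$ are admissible for the group of lifted germs. A relation $w$ in $G$
lifts to a word equal to the identity or to $\sigma$, so $w^2$ lifts to a
relation. By Proposition \ref{P:end} we have $2P_w(\la)=P_{w^2}(\la)=0$, and
Lemma \ref{L:periods} finishes the proof. \qed

We do not have a necessary and sufficient condition for the vanishing of
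$[\F G]$ when $n\geq2$.

\begin{question}
Does $[\F G]$ vanish whenever $M$ has finite volume? Does it vanish for the
open ball in $\B R^4$?
\end{question}

\section{Foliated bundles and the powers of $\F G$}\label{S:powers}

The next lemma is the calculation of \cite[Theorem 3.3]{GK}, which needs
neither compactness nor nondegeneracy. We ignore a universal sign.

\begin{lemma}\label{L:cover}
Let $Y\to E$ be a connected regular cover of a manifold, with deck group
$\Gamma$. Let $\Omega$ be a two-form on $E$ which pulls back to $d\eta$, where
$\eta$ is admissible for $\Gamma$. Then the class of the extension
$\widehat\Gamma$ pulls back to $[\Omega]$ under the map $E\to B\Gamma$.
\end{lemma}

\begin{proof}
A map of a closed oriented surface into $E$ determines a relation $w$ in
$\Gamma$. A fundamental polygon of the surface lifts to $Y$, and the boundary
of the lift is a loop $\gamma_w$ as in Lemma \ref{L:loop}. So the integral of
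$\Omega$ over the surface equals $P_w(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:powers}]
By Thom's theorem, a real cohomology class of $\Symp(M,d\la)$ is zero if it
pulls back to zero on every closed connected manifold $B$ equipped with a
homomorphism $\pi_1(B)\to\Symp(M,d\la)$. Let $\F G(E)\in H^2(B;\B R)$ be the
pullback of $[\F G]$, where
$$
\pi\colon E=\widetilde B\times_{\pi_1(B)}M\to B
$$
is the associated foliated bundle. The pullback of $d\la$ to
$\widetilde B\times M$ descends to a form $\Omega$ on $E$ with
$\Omega^{n+1}=0$. By Lemma \ref{L:cover}, $\pi^*\F G(E)=[\Omega]$.

(1) Here $\pi^*$ is an isomorphism, so $\F G(E)^{n+1}=0$.

(3) Let $I$ be the ideal of forms on $E$ generated by the conormal bundle of
the horizontal foliation. Then $\Omega\in I^2$ and $I^9=0$. By Bott \cite{Bo},
the first Pontryagin class $p_1$ of the vertical tangent bundle is represented
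by a form in $I^2$. Hence $\pi^*\F G(E)^4\cup p_1=0$. The top nonzero
cohomology group $H^4(M;\B R)$ of the fibre is spanned by the invariant class
$p_1(M)=2p_1(\B{CP}^2)$. So the Serre spectral sequence provides an
$H^*(B;\B R)$-linear map $\pi_!\colon H^{*+4}(E;\B R)\to H^*(B;\B R)$ with
$\pi_!(p_1)=1$. Applying it we get $\F G(E)^4=0$.

(2) Let $\Gamma_0$ be Thompson's group of dyadic piecewise linear
homeomorphisms of the circle. It is finitely presented, and all powers of its
Euler class $\chi\in H^2(\Gamma_0;\B R)$ are nonzero \cite{GS}. Choose a
homomorphism from a surface group to $\Gamma_0$ on which $\chi$ is nonzero, and
add handles to the surface to make it surjective. By K\k edra, Rudyak and
Tralle \cite[Corollary 4.6 and its proof]{KRT}, the existence of such an
epimorphism implies that $\Gamma_0\times\B Z^2$ is the fundamental group of a
closed symplectic four-manifold whose form vanishes on $\pi_2$.

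Let $(X,\sigma)$ be the product of this manifold with a symplectic torus of
dimension $2n-4$, and put $\Gamma=\pi_1(X)=\Gamma_0\times\B Z^{2n-2}$. The
classifying map $c\colon X\to B\Gamma$ is injective on $H^2$, and
$[\sigma]=c^*a$ for some $a$. For small $s$ the class $c^*(a+s\chi)$ contains a
symplectic form, whose lift to the universal cover is exact. For each $k$ the
polynomial $s\mapsto(a+s\chi)^k$ has the nonzero leading coefficient $\chi^k$.
Avoiding countably many values, we can thus choose a small $s$ such that all
powers of $a+s\chi$ are nonzero. By Lemma \ref{L:cover}, this class is the
restriction of $[\F G]$ to the deck group $\Gamma$.
\end{proof}

\end{document}
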